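\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coh}{coh}
\newcommand{\m}{\text{-}\mathrm{mod}}
\newcommand{\Db}{\mathcal{D}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\St}{\Delta}
\newcommand{\Cs}{\nabla}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tE}{\mathbb{E}}
\newcommand{\dv}{\underline{\dim}\,}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
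\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Ringel self-duality of piecewise hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruz has shown that the simply laced Dynkin diagrams carrying a Ringel self-dual path algebra are $\tA_{4n+1}$ and $\tD_{2n+2}$. We solve the corresponding problem for all piecewise hereditary algebras. Over an algebraically closed field, the derived types of the connected Ringel self-dual ones are exactly $\tA_{4n+1}$, $\tD_{2n+2}$, $\tE_7$, $\tE_8$ and the tubular types. Each of the new types is realised by an explicit quasi-tilted algebra.

Outside tubular type we work over an arbitrary field, where $\tB_{2n+1}$ and $\tC_{2n+1}$ join the list. In this generality we characterise Ringel self-duality by the position of the characteristic tilting module in the Auslander--Reiten quiver of the derived category. An example over $\mathbb{Q}$ shows that the assumption on the field cannot be dropped in tubular type.
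\end{abstract}

\section{Introduction}

Tilting theory leads from hereditary algebras to tilted algebras, and then to the \emph{piecewise hereditary} algebras, whose derived category is that of a hereditary abelian category. By a theorem of Happel \cite{Hap01}, a connected piecewise hereditary algebra over an algebraically closed field is derived equivalent to a path algebra or to the category of coherent sheaves on a weighted projective line. Two families of these derived categories will be singled out below. One comes from Dynkin quivers. The other comes from the \emph{tubular} weighted projective lines, whose weight types are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

A quasi-hereditary algebra $(A,\Lambda,\leq)$ in the sense of Cline, Parshall and Scott \cite{CPS} has a characteristic tilting module $T$, and $\End_A(T)^{op}$ is again quasi-hereditary \cite{Rin91}. If this \emph{Ringel dual} is Morita equivalent to $A$, compatibly with the standard modules, then $A$ is called \emph{Ringel self-dual}.

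The closest earlier work is that of Cruz \cite{Cruz}, who studied this property for connected hereditary algebras over an algebraically closed field. His main theorem has two parts. If $A$ is representation-finite and Ringel self-dual, then the distances from $T$ to the projective and to the injective ends of the $\tau$-orbits are matched by an automorphism of the Dynkin diagram. If $T\cong\tau^{-n}A\cong\tau^nDA$ for some $n$, then $A$ is Ringel self-dual. He deduces that the Dynkin diagrams which occur are $\tA_{4n+1}$ and $\tD_{2n+2}$, so that type $\tE$ is absent.

Hereditary algebras are not closed under Ringel duality, but piecewise hereditary algebras are. It is therefore natural to ask:
\begin{enumerate}[(Q)]
\item When is a piecewise hereditary algebra Ringel self-dual, and in which derived equivalence classes does this happen?
\end{enumerate}
Our main theorem gives a necessary and sufficient condition. Here $\tau$ is the Auslander--Reiten translation of the derived category, and the \emph{type} of $A$ is that of its derived category (see Subsection \ref{ss:ph}).

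\begin{thmintro}[see Subsection \ref{ss:main}]\label{thmA}
Let $(A,\Lambda,\leq)$ be a connected basic quasi-hereditary algebra over an arbitrary field, with basic characteristic tilting module $T$. Assume that $A$ is piecewise hereditary and not of tubular type. Then $(A,\Lambda,\leq)$ is Ringel self-dual if and only if one of the following holds.
\begin{enumerate}[(1)]
\item $A$ has type $\tA_{4n+1}$ with $n\geq0$, and $T\cong\tau^{-n}A\cong\tau^nDA$.
\item $A$ has type $\tB_{2n+1}$ or $\tC_{2n+1}$ with $n\geq1$, or $\tE_7$ with $n=4$, or $\tE_8$ with $n=7$, and $T\cong\tau^{-n}A$.
\item $A$ has type $\tD_{2n+2}$ with $n\geq1$, and $T\cong\sigma\tau^{-n}A$ for a diagram automorphism $\sigma$ with $\sigma^2=\mathrm{id}$.
\end{enumerate}
\end{thmintro}

A hereditary algebra is never of tubular type. So Theorem \ref{thmA} extends the main theorem of \cite{Cruz} beyond global dimension one, removes its assumptions on the field and on the representation type, and closes the gap between its two parts.

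The harder question is which types are realised. In contrast with the hereditary case, $\tE_7$ and $\tE_8$ do occur, and so do all tubular types.

\begin{thmintro}[see Subsection \ref{ss:class}]\label{thmB}\leavevmode
\begin{enumerate}[(1)]
\item Let $H$ be a connected hereditary algebra over an arbitrary field. There is a Ringel self-dual algebra derived equivalent to $H$ if and only if $H$ has one of the types
\[\tA_{4n+1}\ (n\geq0),\qquad \tB_{2n+1},\ \tC_{2n+1},\ \tD_{2n+2}\ (n\geq1),\qquad \tE_7,\qquad \tE_8.\]
In the four infinite series it can be chosen hereditary. In types $\tE_7$ and $\tE_8$ it can be chosen tilted, but not hereditary.
\item Let $\XX$ be a weighted projective line over an algebraically closed field. There is a Ringel self-dual algebra derived equivalent to $\coh\XX$ if and only if $\XX$ is tubular. It can then be chosen to be the endomorphism algebra of a tilting sheaf.
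\end{enumerate}
\end{thmintro}

Part (2) holds in every characteristic and for every position of the four points in type $(2,2,2,2)$. Its analogue over arbitrary fields is false (Proposition \ref{conic}). Connectedness can be removed as follows.

\begin{corintro}\label{corC}
Over an algebraically closed field, a piecewise hereditary algebra is derived equivalent to a Ringel self-dual algebra if and only if every derived equivalence class other than $\tA_{4n+1}$, $\tD_{2n+2}$, $\tE_7$, $\tE_8$ and the tubular ones occurs an even number of times among its blocks.
\end{corintro}

The proofs start from two known ideas. The first is that Ringel self-duality behaves like a square root of the Serre functor; see Mazorchuk and Stroppel \cite{MS} and Krause \cite{Kra}. We turn this into a parity obstruction. The second is that Ringel duality is a form of Koszul duality; see Bodzenta and K\"ulshammer \cite{BK} and Bodzenta and Bondal \cite{BB}. We use it to construct Ringel self-dual algebras from certain quadratic algebras.

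Section \ref{s:prel} collects the facts that we quote. Section \ref{s:prop} proves Theorem \ref{thmA}. Section \ref{s:app} contains the construction, the examples, and the proofs of Theorem \ref{thmB} and Corollary \ref{corC}.

\section{Preliminaries}\label{s:prel}

Let $k$ be a field. Algebras are basic and finite-dimensional over $k$, modules are finitely generated left modules, and functors are $k$-linear. We write $D=\Hom_k(-,k)$, and $\Db(A)$ for the bounded derived category of $A\m$. Autoequivalences are triangle functors. If $A$ has finite global dimension, then $\Db(A)$ has a Serre functor $\nu$ with $\nu A\cong DA$, and $\tau=\nu[-1]$ \cite{Hap88}. Every autoequivalence commutes with $\nu$ and $\tau$ and acts on the valued Auslander--Reiten quiver.

\subsection{Quasi-hereditary structures and Ringel duality}

Let $(A,\Lambda,\leq)$ be quasi-hereditary, with simple, standard and costandard modules $S(\lambda)$, $\St(\lambda)$ and $\Cs(\lambda)$. Let $\Fi(\St)$ and $\Fi(\Cs)$ be the categories of modules filtered by standard and by costandard modules. The following facts can be found in \cite{Rin91,DR92}.
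\begin{enumerate}[(Q1)]
\item The order can be refined to a total order without changing these modules. The standard modules then form a complete exceptional sequence in $\Db(A)$. For $\lambda<\mu$ and all $i\geq 0$,
\[\Ext^i_A(\St(\mu),\St(\lambda))=0=\Ext^i_A(\Cs(\lambda),\Cs(\mu)).\]
If $\lambda$ is minimal, then $\St(\lambda)=\Cs(\lambda)=S(\lambda)$.
\item $\Ext_A^i(\St(\lambda),\Cs(\mu))$ vanishes unless $i=0$ and $\lambda=\mu$, in which case it is $\End_A(S(\lambda))$.
\item The basic characteristic tilting module $T$ is defined by $\add T=\Fi(\St)\cap\Fi(\Cs)$. A module $X$ lies in $\Fi(\St)$ if and only if $\Ext^1_A(X,\Cs(\lambda))=0$ for all $\lambda$, and if and only if $\Ext_A^{>0}(X,T)=0$. The dual statement holds for $\Fi(\Cs)$.
\item The Ringel dual $R=R(A)=\End_A(T)^{op}$ is quasi-hereditary, with standard modules $\Hom_A(T,\Cs(\lambda))$ and characteristic tilting module $\Hom_A(T,DA)$. The functor $\RHom_A(T,-)$ is an equivalence $\Db(A)\to\Db(R)$, and $R(R(A))\cong A$ as quasi-hereditary algebras.
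\end{enumerate}

As in \cite[\S2.3.2]{Cruz}, $A$ is \emph{Ringel self-dual} if some equivalence $A\m\to R\m$ maps the set of standard modules onto the set of standard modules. By the standardisation theorem \cite[Theorem 2]{DR92}, this holds if and only if there is an exact equivalence $\Fi(\St)\to\Fi(\Cs)$. We need the following form of the relation with the Serre functor; compare \cite[\S2]{Kra}.

\begin{Lemma}\label{root}
For a quasi-hereditary algebra $A$ the following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is Ringel self-dual.
\item There is an autoequivalence $F$ of $\Db(A)$ with $FA\cong T$ and $FT\cong DA$.
\item There are an autoequivalence $F$ of $\Db(A)$ and a permutation $\psi$ of $\Lambda$ with $F\St(\lambda)\cong\Cs(\psi\lambda)$ for all $\lambda$.
\end{enumerate}
If they hold, then one functor $F$ satisfies both (b) and (c).
\end{Lemma}
\begin{proof}
Let $\Theta\colon A\m\to R\m$ preserve the set of standard modules. Then $\Theta A\cong R$, and $\Theta T\cong\Hom_A(T,DA)$ by (Q3) and (Q4). Hence $F=\RHom_A(T,-)^{-1}\circ\Theta$ satisfies (b) and (c).

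For the converses, (Q3) gives
\begin{align*}
\Fi(\St)&=\{X\in\Db(A): \Hom(A,X[i])=0=\Hom(X,T[i])\text{ for all }i\neq0\},\\
\Fi(\Cs)&=\{X\in\Db(A): \Hom(T,X[i])=0=\Hom(X,DA[i])\text{ for all }i\neq0\}.
\end{align*}
So a functor as in (b) restricts to an equivalence $\Fi(\St)\to\Fi(\Cs)$. A functor as in (c) does so because it preserves extension closures. The restriction is exact, since short exact sequences of modules are the triangles whose three terms are modules.
\end{proof}

A hereditary algebra is quasi-hereditary for every total order \cite{DR89}. The next lemma is the hereditary case of the criteria in \cite{ACKT,Tsu}. We include its short proof.

\begin{Lemma}\label{triangular}
Let $A$ be hereditary with simple modules $S(1),\dots,S(r)$. Let $Z=Z_1\oplus\dots\oplus Z_r$ be a basic tilting module with $Z_i$ indecomposable and $[Z_i:S(j)]=0$ for $j>i$. Then $Z$ is the characteristic tilting module for the order $1<\dots<r$.
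\end{Lemma}
\begin{proof}
The modules with composition factors among $S(1),\dots,S(i)$ are the modules over a hereditary quotient $A_i$ of $A$. The $A_i$-module $Z_1\oplus\dots\oplus Z_i$ has no self-extensions and $i$ summands. So it is tilting, and hence faithful. Over $A_i$, the module $\St(i)$ is projective and $\Cs(i)$ is injective. Thus $\St(i)$ is a submodule, and $\Cs(i)$ a quotient, of a module in $\add Z$. Since $\Ext^2_A=0$, we get $\Ext^1_A(\St(i),Z)=0=\Ext^1_A(Z,\Cs(i))$. Now apply (Q3).
\end{proof}

\subsection{Piecewise hereditary algebras}\label{ss:ph}

An algebra is \emph{quasi-tilted} if it is the endomorphism algebra of a tilting object in a hereditary abelian category. It is \emph{piecewise hereditary} if it is derived equivalent to a quasi-tilted algebra. By \cite{Hap01,HR02}, a connected piecewise hereditary algebra is derived equivalent to a connected hereditary algebra $H$ or to $\coh\XX$ for an exceptional curve $\XX$. Over an algebraically closed field, the exceptional curves are the weighted projective lines of \cite{GL}. Every indecomposable object of the derived category is a shift of an $H$-module or of a sheaf. We recall what else is needed.

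\paragraph{Dynkin type.} (See \cite{DR75,DR76}, \cite[6.5]{Gab} and \cite[I.5]{Hap88}.) Let $H$ be representation-finite, with valued Dynkin diagram $\Gamma$. Algebras derived equivalent to $H$ have \emph{type} $\Gamma$. The Coxeter number $h$ is as follows.
\[
\begin{array}{c|cccccccc}
\Gamma&\tA_r&\tB_r,\tC_r&\tD_r&\tE_6&\tE_7&\tE_8&\mathbb{F}_4&\mathbb{G}_2\\\hline
h&r+1&2r&2r-2&12&18&30&12&6
\end{array}
\]
Colour the vertices of $\Gamma$ by $0$ and $1$ so that neighbours have different colours. The indecomposable objects of $\Db(H)$ are labelled by the pairs $(i,t)$, where $i$ is a vertex and the integer $t$ has the parity of the colour of $i$. The arrows of the Auslander--Reiten quiver are $(i,t)\to(j,t+1)$ for adjacent $i$ and $j$, and
\begin{equation}\label{eq:nu}
\tau(i,t)=(i,t-2),\qquad \nu(i,t)=(i^*,t+h-2).
\end{equation}
Here $i\mapsto i^*$ is the non-trivial diagram automorphism in types $\tA_r$ with $r\geq2$, $\tD_r$ with $r$ odd, and $\tE_6$. It is the identity otherwise.

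Reflection functors let us choose any orientation for $H$ without changing $\Db(H)$. If $\Gamma$ is simply laced, then $H\cong K\otimes_kkQ$ for a division algebra $K$ and a quiver $Q$ of type $\Gamma$. Orient $Q$ from one colour to the other. Then a colour-preserving automorphism $\sigma$ of $\Gamma$ acts on $H$, and gives an autoequivalence $(i,t)\mapsto(\sigma i,t)$, also denoted by $\sigma$. If $\Gamma$ is not simply laced, it has no non-trivial automorphism as a valued graph.

\paragraph{Hereditary algebras of infinite type.} (See \cite[VIII]{ARS} and \cite[I.5]{Hap88}.) The objects $\tau^jP$, with $j\in\mathbb Z$ and $P$ indecomposable projective, form an Auslander--Reiten component $\mathcal V$ of $\Db(H)$. Its shifts are the only components with finitely many $\tau$-orbits. The remaining indecomposable objects are the shifts of the indecomposable regular modules. These modules form a non-empty $\tau$-stable class $\mathcal R$.

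\paragraph{Exceptional curves.} (See \cite{GL,Kus}.) The indecomposable sheaves are the indecomposable vector bundles, forming a class $\mathcal V$, and the indecomposable sheaves of finite length, forming a class $\mathcal R$. Both are unions of Auslander--Reiten components, and the objects of $\mathcal R$ are $\tau$-periodic. For $X\in\mathcal V$ and $Y\in\mathcal R$, we have $\Ext^1(X,Y)=0$, and $\Hom(\tau^jX,Y)\neq0$ for some $j$. The functor $\tau$ changes the slopes of all vector bundles by one constant. The curve is \emph{tubular} if this constant is zero, and then every indecomposable object is $\tau$-periodic. An algebra has \emph{tubular type} if it is derived equivalent to $\coh\XX$ with $\XX$ tubular.

Suppose that $k$ is algebraically closed and $\XX$ is tubular. Then the Euler form $\langle z,z\rangle$ on $K_0(\XX)$ is positive semidefinite. Moreover, every non-zero $z$ with $\langle z,z\rangle=0$ is sent by some autoequivalence to a positive rational multiple of the class of a simple sheaf at an ordinary point \cite{LM93}.

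\subsection{Some known derived equivalences}

Let $N(r)$ be the path algebra of the linearly oriented quiver $\tA_r$ modulo all paths of length three.

\begin{Prop}\label{known}
Let $k$ be algebraically closed.
\begin{enumerate}[(a)]
\item $N(7)$ has type $\tE_7$, and $k\tA_2\otimes k\tA_4$ has type $\tE_8$.
\item $N(10)$ and $k\tA_2\otimes k\tA_5$ have tubular type $(2,3,6)$, and $k\tA_3\otimes k\tA_3$ has tubular type $(2,4,4)$.
\item The one-point extension of a path algebra of type $\widetilde{\tE}_6$ by a simple regular module from the tube of rank two has tubular type $(3,3,3)$. So does its opposite algebra.
\end{enumerate}
The orientations of the tensor factors are arbitrary.
\end{Prop}
\begin{proof}
The orientations are irrelevant by \cite[Theorem 2.1]{Ric91}. For (a), and for the derived equivalence between $N(10)$ and $k\tA_2\otimes k\tA_5$, see \cite{HS} and \cite[\S1.2]{Lad}. By \cite[Theorem B]{KLM}, $\Db(k\tA_{a-1}\otimes k\tA_{b-1})$ is the stable category of vector bundles on the line $\XX$ of weight type $(2,a,b)$. For tubular weights this is the derived category of $\coh\XX$ \cite[Appendix A]{KLM}. This gives (b). The algebra in (c) is a tubular algebra of type $(3,3,3)$ in the sense of \cite[Chapter 5]{Rin84}, so \cite{HR86} applies.
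\end{proof}

\section{Properties of Ringel self-dual piecewise hereditary algebras}\label{s:prop}

\subsection{Two obstructions}

In this subsection $A$ is connected and Ringel self-dual, and $F$ and $\psi$ satisfy (b) and (c) of Lemma \ref{root}.

\begin{Lemma}\label{parity}
Let $w$ be an integer-valued function on the isomorphism classes of indecomposable objects of $\Db(A)$. Suppose that there are integers $c$ and $s$ with $w(FX)=w(X)+c$ and $w(\nu X)=w(X)+s$ for all $X$. Then $s=2c$.
\end{Lemma}
\begin{proof}
Sum $w$ over the indecomposable summands of both sides of $F^2A\cong\nu A$.
\end{proof}

\begin{Lemma}\label{psi}
If $|\Lambda|\geq2$, then $\psi\neq\mathrm{id}$.
\end{Lemma}
\begin{proof}
Take the order to be total and suppose that $\psi=\mathrm{id}$. For $\lambda<\mu$, (Q1) gives $\Ext^*_A(\St(\mu),\St(\lambda))=0$ and $\Ext_A^*(\St(\lambda),\St(\mu))\cong\Ext_A^*(\Cs(\lambda),\Cs(\mu))=0$. So $\Db(A)$ is generated by at least two pairwise orthogonal objects. This contradicts connectedness.
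\end{proof}

Over an algebraically closed field, the next result can also be deduced from Lemma \ref{parity} and the groups of autoequivalences computed in \cite{MY,LM00}. The following argument works over any field.

\begin{Prop}\label{dichotomy}
If $A$ is piecewise hereditary, then it has Dynkin or tubular type.
\end{Prop}
\begin{proof}
Otherwise $\Db(A)$ is the derived category of a representation-infinite hereditary algebra or of a non-tubular exceptional curve. With $\mathcal V$ and $\mathcal R$ as in Subsection \ref{ss:ph}, put $w(X)=i$ for $X\in\mathcal V[i]\cup\mathcal R[i]$. This function is constant on Auslander--Reiten components, and $w(\nu X)=w(X)+1$.

The functor $F$ preserves each of the classes $\bigcup_i\mathcal V[i]$ and $\bigcup_i\mathcal R[i]$. Indeed, for a hereditary algebra the first class is the union of the components with finitely many $\tau$-orbits. For a non-tubular curve the second class consists of the $\tau$-periodic indecomposable objects.

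In both cases $\Hom(\mathcal V,\mathcal R[i])=0$ for $i\neq0$. Let $X\in\mathcal V$ and $Y\in\mathcal R$. There is an object $X'$ in the component of $X$ with $\Hom(X',Y)\neq0$: a suitable projective module in the first case, and a suitable $\tau^jX$ in the second. Then $\Hom(FX',FY)\neq0$, and hence
\[w(FX)=w(FX')=w(FY).\]
Since $X$ and $Y$ are arbitrary, $w\circ F$ has a constant value $c$ on $\mathcal V\cup\mathcal R$. As $F$ commutes with the shift, $w\circ F=w+c$ everywhere. Lemma \ref{parity} now gives $1=2c$, which is impossible.
\end{proof}

\subsection{Proof of the main result}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume that $A$ is Ringel self-dual, and let $F$ and $\psi$ be as above. By Proposition \ref{dichotomy}, $A$ has a Dynkin type $\Gamma$.

The functor $F$ permutes the $\tau$-orbits and preserves the arrows of the Auslander--Reiten quiver and their valuations. Since $\Gamma$ is connected, $F$ acts by
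\[F(i,t)=(\sigma i,t+c)\]
for an automorphism $\sigma$ of the valued graph $\Gamma$ and an integer $c$. Lemma \ref{parity} with $w(i,t)=t$, together with \eqref{eq:nu}, gives $h-2=2c$. So $h$ is even, and $\Gamma$ is not $\tA_r$ with $r$ even. In all other types every automorphism has a fixed vertex, and therefore preserves the colours. Hence $c$ is even, say $c=2n$. We conclude that
\begin{equation}\label{eq:F}
h=4n+2,\qquad FX\cong\sigma\tau^{-n}X\quad\text{for all }X\in\Db(A).
\end{equation}
The table of Coxeter numbers leaves the types in the theorem, with the stated values of $n$, and $\mathbb G_2$ with $n=1$.

Suppose that $\Gamma=\mathbb G_2$, and write $\Lambda=\{1<2\}$. Then $\sigma=\mathrm{id}$, and $\psi$ is the transposition by Lemma \ref{psi}. Put $X=\St(2)$. We get $\tau^{-1}X\cong\Cs(1)=\St(1)$, so $\Hom(X,\tau^{-1}X)=0$ by (Q1). On the other hand, $X$ and its immediate successor $P$ form a slice. They are thus the indecomposable projective modules of a hereditary algebra of type $\mathbb G_2$, over which $X$ is simple. Here $\rad P\cong X^b$, and there is an almost split sequence $0\to X\to P^a\to\tau^{-1}X\to0$ with $ab=3$. So the simple projective module $X$ occurs twice in $\tau^{-1}X$, a contradiction.

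It remains to describe $T\cong FA$. In the types listed in (2), and in type $\tA_1$, we have $\sigma=\mathrm{id}$, and \eqref{eq:F} gives the claim.

In type $\tA_{4n+1}$ with $n\geq1$, let $\rho$ be the non-trivial diagram automorphism. Then $\sigma\in\{\mathrm{id},\rho\}$, and
\[\tau^{-2n}A\cong F^2A\cong DA\cong\nu A\cong\rho\tau^{-2n}A.\]
Hence $\rho A\cong A$. It follows that $T\cong\tau^{-n}A\cong\tau^nDA$.

In type $\tD_{2n+2}$ we have $\sigma^2=\mathrm{id}$, unless $n=1$ and $\sigma$ has order three. In that case $\sigma^2\tau^{-2}A\cong\nu A\cong\tau^{-2}A$. So $\sigma A\cong\sigma^4A\cong A$, and $\sigma$ can be replaced by the identity.

Conversely, assume (1), (2) or (3). Put $F=\sigma\tau^{-n}$, with $\sigma=\mathrm{id}$ in cases (1) and (2). Then $FA\cong T$. In case (1), $FT\cong DA$ by hypothesis. In cases (2) and (3), $i^*=i$ for all $i$, so \eqref{eq:nu} gives $FT\cong\tau^{-2n}A\cong\nu A\cong DA$. By Lemma \ref{root}, $A$ is Ringel self-dual.
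\end{proof}

\section{Applications and classification}\label{s:app}

\subsection{A tubular curve without Ringel self-dual algebras}

We first explain why Theorem \ref{thmB}(2) needs an assumption on the field.

\begin{Prop}\label{conic}
There is a tubular exceptional curve $\XX$ over $\mathbb Q$ such that no Ringel self-dual algebra is derived equivalent to $\coh\XX$.
\end{Prop}
\begin{proof}
Take the conic $x^2+y^2+z^2=0$ and give weight two to the closed point $(1:\sqrt2:\sqrt{-3})$. Its residue field $L$ has degree four. Over $\overline{\mathbb Q}$ the resulting curve $\XX$ has weight type $(2,2,2,2)$, so $\XX$ is tubular.

The structure sheaf, an indecomposable bundle of rank two on the conic, and a simple sheaf at the weighted point give a complete exceptional sequence. Their endomorphism rings are $\mathbb Q$, the rational Hamilton quaternions, and $L$. By a theorem of Kussin and Meltzer \cite{KM}, the braid group acts transitively on the complete exceptional sequences of an exceptional curve, and all these sequences have the same list of endomorphism rings.

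Thus the three standard modules of any quasi-hereditary algebra in this derived equivalence class have pairwise non-isomorphic endomorphism rings. Since $\End\St(\lambda)\cong\End S(\lambda)\cong\End\Cs(\lambda)$, a permutation $\psi$ as in Lemma \ref{root}(c) would be the identity. This contradicts Lemma \ref{psi}.
\end{proof}

\subsection{A construction of Ringel self-dual algebras}

The quivers used here have three levels. Their shape was suggested by A'Campo's diagrams of minima, saddles and maxima for plane curve singularities \cite{AC}, but no result on singularities is used.

\begin{Def}
A \emph{three-level datum} $(Q,I)$ consists of the following.
\begin{itemize}
\item A finite connected quiver $Q$ without multiple arrows, whose vertex set is a disjoint union $U\sqcup M\sqcup V$ of non-empty sets. Every arrow goes from $U$ to $M$ or from $M$ to $V$.
\item A space of relations $I=\bigoplus_{u\in U,\,v\in V}I(u,v)$, where $I(u,v)$ is a subspace of the span of the paths $[umv]=(u\to m\to v)$.
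\end{itemize}
Let $I^\perp$ be the orthogonal of $I$ for the bilinear form in which the paths of length two are an orthonormal basis. The datum is \emph{self-dual} if there is an anti-automorphism $\psi$ of $Q$ which interchanges $U$ and $V$ and which, after the arrows are rescaled by non-zero scalars, maps $I$ onto $I^\perp$.
\end{Def}

Let $B=B(Q,I)$ be the algebra whose category of indecomposable projective modules $P_x$ is $kQ/(I)$. Thus an arrow $x\to y$ stands for a map $P_x\to P_y$. Write $S_x$ for the top of $P_x$. For $u\in U$ the module $P_u$ is simple, and we define $C_u$ by the exact sequence
\begin{equation}\label{eq:C}
0\to P_u\to\bigoplus_{u\to m}P_m\to C_u\to0.
\end{equation}
Put
\[X=\bigoplus_{u\in U}C_u\oplus\bigoplus_{x\in M\cup V}P_x,\qquad A(Q,I)=\End_B(X)^{op}.\]
This is the tilt of Auslander, Platzeck and Reiten \cite{APR}, performed at all vertices of $U$ at once.

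\begin{Theorem}\label{construction}
The module $X$ is tilting, and $A=A(Q,I)$ is quasi-hereditary for the order given by $u<m<v$ for all $u\in U$, $m\in M$ and $v\in V$. If $(Q,I)$ is self-dual, then $A$ is Ringel self-dual.
\end{Theorem}
\begin{proof}
\emph{Step 1: the tilting module.} By \eqref{eq:C}, $X$ has projective dimension at most one. For a module $Z$, the spaces $\Hom_B(C_u,Z)$ and $\Ext^1_B(C_u,Z)$ are the kernel and cokernel of
\[\bigoplus_{u\to m}\Hom_B(P_m,Z)\to\Hom_B(P_u,Z).\]
So $\dim\Ext^1_B(C_u,Z)$ is the multiplicity of $S_u$ in the top of $Z$. In particular $\Ext^1_B(X,X)=0$, and \eqref{eq:C} shows that $X$ is tilting. We also obtain
\begin{equation}\label{eq:hom}
\Hom_B(C_u,P_m)=0,\qquad \Hom_B(C_u,P_v)\cong I(u,v),\qquad \Hom_B(C_u,C_{u'})\cong\Ext^1_B(C_u,P_{u'}).
\end{equation}
The last space is $k$ if $u=u'$, and zero otherwise. Hence the summands of $X$ have endomorphism ring $k$. Non-zero maps between different summands go only from $M$ to $U$, from $M$ to $V$, or from $U$ to $V$.

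\emph{Step 2: standard and costandard modules.} Identify $\Db(B)$ with $\Db(A)$ through $\RHom_B(X,-)$. The indecomposable projective $A$-modules are then the $C_u$, $P_m$ and $P_v$. By Step 1, $P_m$ is a simple $A$-module, and all composition factors of the radical of $P_v$ belong to $U\cup M$. Since $\Hom_B(X,P_u)=0$ and $\Ext^1_B(X,P_u)=\Ext^1_B(C_u,P_u)=k$, the object $P_u[1]$ is the simple $A$-module at $u$. Rotating \eqref{eq:C} gives an exact sequence of $A$-modules
\[0\to\bigoplus_{u\to m}P_m\to C_u\to P_u[1]\to0.\]
Therefore $A$ is quasi-hereditary, with
\[\St(u)=P_u[1],\qquad\St(m)=P_m,\qquad\St(v)=P_v.\]
The spaces $\Hom(P_x,-[i])$ compute the cohomology of a complex of $B$-modules. So (Q2) forces
\[\Cs(u)=S_u[1],\qquad\Cs(m)=S_m,\qquad\Cs(v)=S_v.\]

\emph{Step 3: the autoequivalence.} The minimal projective resolutions of the simple $B$-modules are $P_u=S_u$ and
\[0\to\bigoplus_{u\to m}P_u\to P_m\to S_m\to0,\qquad
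0\to\bigoplus_{u\in U}I(u,v)\otimes P_u\to\bigoplus_{m\to v}P_m\to P_v\to S_v\to0.\]
Thus $\Ext^1_B(S_y,S_x)$ is dual to the span of the arrows $x\to y$, and $\Ext^2_B(S_v,S_u)=DI(u,v)$. There are no other extensions of positive degree between simple modules. Up to a common sign, the Yoneda product of the classes dual to $u\to m$ and $m\to v$ is the functional on $I(u,v)$ which takes the coefficient of $[umv]$. So these products span $\Ext^2$, and the linear relations among them form $I^\perp$.

Put $Y_u=S_u[1]$, $Y_m=S_m$ and $Y_v=S_v[-1]$. By the above, $\Hom(Y_x,Y_y[i])=0$ for $i\neq0$. The $Y_x$ generate $\Db(B)$, so their sum is a tilting complex. The full subcategory on these objects is $kQ^{op}/(I^\perp)$.

If $(Q,I)$ is self-dual, then $P_x\mapsto Y_{\psi x}$ extends to an isomorphism from $kQ/(I)$ to this category. By Rickard's theorem \cite{Ric89}, there is an autoequivalence $F$ of $\Db(B)$ with $FP_x\cong Y_{\psi x}$ for all $x$. Since $\psi$ interchanges $U$ and $V$,
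\[F\St(u)\cong S_{\psi u}=\Cs(\psi u),\qquad F\St(m)\cong S_{\psi m}=\Cs(\psi m),\qquad F\St(v)\cong S_{\psi v}[1]=\Cs(\psi v).\]
Now apply Lemma \ref{root}.
\end{proof}

The next lemma will show that our examples are quasi-tilted. It does not require self-duality.

\begin{Lemma}\label{heart}
Let $k$ be algebraically closed, and let $B=B(Q,I)$ be derived equivalent to $\coh\XX$ with $\XX$ tubular. Assume the following.
\begin{enumerate}[(a)]
\item The full subquiver on $M\cup V$ is connected, and for each $u\in U$ there is $v\in V$ with $I(u,v)\neq0$.
\item There is $z\in K_0(B)$ with $\langle z,z\rangle=0$ and $\langle P_x,z\rangle>0$ for all $x\in M\cup V$.
\end{enumerate}
Then $A(Q,I)$ is the endomorphism algebra of a tilting sheaf on $\XX$. Condition (b) holds if all $P_x$ with $x\in M\cup V$ are summands of a partial tilting module whose endomorphism algebra is a path algebra of Euclidean type.
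\end{Lemma}
\begin{proof}
Choose the derived equivalence so that $z$ is a positive multiple of the class of a simple sheaf at an ordinary point. Then each $P_x$ with $x\in M\cup V$ has positive rank, so it is an even shift of a vector bundle. If $E$ and $E'$ are sheaves and $\Hom(E[i],E'[j])\neq0$, then $j-i\in\{0,1\}$. By connectedness all these even shifts are equal, and we may assume that they are zero.

Each $C_u$ is indecomposable and receives a non-zero map from some $P_m$. By (a) and \eqref{eq:hom}, it also has a non-zero map to some $P_v$. So $C_u$ is a sheaf, and $X$ is a tilting sheaf.

For the last assertion, the classes of the summands of the partial tilting module span a lattice isometric to the Grothendieck group of the Euclidean algebra. Under this isometry the summands correspond to the projective modules. Take for $z$ the positive null root.
\end{proof}

\subsection{Examples of Ringel self-dual algebras and classification}\label{ss:class}

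\subsubsection{Types $\tA$, $\tB$, $\tC$ and $\tD$}

The examples in types $\tA$ and $\tD$ are those of Cruz. Those in types $\tB$ and $\tC$ are their foldings.

\begin{Prop}\label{classical}
Over any field, a hereditary algebra of type $\tA_{4n+1}$, $\tB_{2n+1}$, $\tC_{2n+1}$ or $\tD_{2n+2}$ is derived equivalent to a Ringel self-dual hereditary algebra $A$.
\end{Prop}
\begin{proof}
Type $\tA_1$ is trivial, so let $n\geq1$. Suppose that the orientation is such that $\tau^{-2n}A\cong DA$. Then $\tau^{-n}A$ lies in $A\m$, so it is a tilting module. By Lemma \ref{triangular} and Theorem \ref{thmA}, it suffices that the dimension vectors of its summands form a triangular matrix, for suitable orderings of the rows and columns.

In types $\tA$ and $\tD$, Cruz \cite[\S4.2]{Cruz} gives orientations for which, over an algebraically closed field, $\tau^{-n}A\cong\tau^nDA$ is a characteristic tilting module. The matrix is therefore triangular. The dimension vectors in the Auslander--Reiten quiver of $K\otimes kQ$ depend only on $Q$, so these orientations work for all $k$ and $K$.

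In types $\tB$ and $\tC$ we have $\tau^{-2n}A\cong DA$ by \eqref{eq:nu}. Put $r=2n+1$, and let $\varepsilon_j$ be the class of $S(j)$. Choose the orientation so that the indecomposable projective modules satisfy
\[P(1)=S(1),\qquad\rad P(2)\cong P(1)^b,\qquad\rad P(j)\cong P(j-1)\quad(3\leq j\leq r).\]
Then $[P(j)]=b\varepsilon_1+\varepsilon_2+\dots+\varepsilon_j$ for $j\geq2$, and the corresponding injective module has class $\varepsilon_j+\dots+\varepsilon_r$. The almost split sequence starting in $P(1)$ has middle term $P(2)^a$, where $ab=2$. From this and $\tau^{-1}\nu=[1]$ we obtain
\[\tau^{-1}\varepsilon_1=\varepsilon_1+a\varepsilon_2,\qquad\tau^{-1}\varepsilon_j=\varepsilon_{j+1}\ \ (2\leq j<r),\qquad\tau^{-1}\varepsilon_r=-[P(r)],\qquad\tau^{-1}[P(r)]=\varepsilon_2.\]
In particular, $\tau^{-n}[P(r)]=\varepsilon_{n+1}$ and $\tau^{-n}\varepsilon_l=-\varepsilon_{l-n-1}$ for $l\geq n+3$. For $T_j=\tau^{-n}P(j)$ this gives
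\begin{align*}
[T_1]&=\varepsilon_1+a(\varepsilon_2+\dots+\varepsilon_{n+1}),\\
[T_j]&=b[T_1]+\varepsilon_{n+2}+\dots+\varepsilon_{n+j}&&(2\leq j\leq n+1),\\
[T_j]&=\varepsilon_{j-n}+\dots+\varepsilon_{n+1}&&(n+2\leq j\leq r).
\end{align*}
The last line uses $[P(j)]=[P(r)]-\sum_{l>j}\varepsilon_l$. The list $T_r,T_{r-1},\dots,T_{n+2},T_1,T_2,\dots,T_{n+1}$ is triangular for the order $n+1<n<\dots<1<n+2<\dots<r$.
\end{proof}

\subsubsection{Four kinds of self-dual data}\label{sss:data}

In this subsection $k$ is algebraically closed. The data in (II), (III) and (IV), and the proofs of their self-duality, are valid over every field.

\paragraph{(I) Four points.} Let $\xi_1,\dots,\xi_4\in k$ be distinct. Take the quiver with arrows $u\to m_i\to v$ for $1\leq i\leq4$, and put $p_i=[um_iv]$. Let $I$ be spanned by $\sum_ip_i$ and $\sum_i\xi_ip_i$.

Put $c_i=\prod_{j\neq i}(\xi_i-\xi_j)^{-1}$. Lagrange interpolation gives $\sum_ic_i\xi_i^s=0$ for $s=0,1,2$. Hence $I^\perp$ is spanned by $\sum_ic_ip_i$ and $\sum_ic_i\xi_ip_i$. The datum is self-dual: interchange $u$ and $v$, and rescale $u\to m_i$ by $c_i$.

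Pairing with this basis of $I^\perp$ identifies $\Hom_B(P_u,P_v)$ with $k^2$, and $p_i$ with $c_i(1,\xi_i)$. So $B$ is the canonical algebra of the projective line with weight two at $\xi_1,\dots,\xi_4$, and is derived equivalent to that line \cite{GL}. Every weighted projective line of type $(2,2,2,2)$ has this form.

\paragraph{(II) Grids.} Let $Q'$ and $Q''$ be quivers of type $\tA$, each with at least two vertices, in which every vertex is a source or a sink. Let $\mathsf G(Q',Q'')$ be the product quiver with all commutativity relations. Here $U$ consists of the pairs of sources and $V$ of the pairs of sinks. The algebra $B$ is a tensor product of two path algebras of type $\tA$.

Each path of length two lies in exactly one square. So $I^\perp$ is spanned by the anticommutativity relations. Changing the signs of the horizontal arrows in every second row interchanges the two kinds of relations. The datum is therefore self-dual whenever its quiver has an anti-automorphism. We use three grids, whose types are given by Proposition \ref{known}.
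\begin{itemize}
\item $\mathsf G_3=\mathsf G(1\to2\leftarrow3,\ 1\leftarrow2\to3)$ has type $(2,4,4)$. It is self-dual by interchanging the factors.
\item $\mathsf G_4=\mathsf G(1\to2,\ 1\to2\leftarrow3\to4)$ has type $\tE_8$. It is self-dual by $(i,j)\mapsto(3-i,5-j)$.
\item $\mathsf G_5=\mathsf G(1\to2,\ 1\to2\leftarrow3\to4\leftarrow5)$ has type $(2,3,6)$. It is only auxiliary.
\end{itemize}

\paragraph{(III) Chains of squares.} For $d\geq2$, the datum $\mathsf L_d$ has vertices $m_1,\dots,m_d$ and $u_j,v_j$ for $1\leq j<d$. Its arrows are
\[u_j\to m_j\to v_j,\qquad u_j\to m_{j+1}\to v_j\qquad(1\leq j<d).\]
The space $I$ is spanned by
\[[u_jm_jv_j]-[u_jm_{j+1}v_j]\quad(1\leq j<d),\qquad[u_{j+1}m_{j+1}v_j]\quad(1\leq j<d-1).\]
Then $I^\perp$ is spanned by the sums $[u_jm_jv_j]+[u_jm_{j+1}v_j]$ and the paths $[u_jm_{j+1}v_{j+1}]$. The datum is self-dual: interchange $u_j$ and $v_j$, fix each $m_j$, and change the signs of the arrows $u_j\to m_j$.

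\begin{Lemma}\label{nakayama}
The algebra $B(\mathsf L_d)$ is derived equivalent to $N(3d-2)$. In particular, $\mathsf L_3$ has type $\tE_7$ and $\mathsf L_4$ has type $(2,3,6)$.
\end{Lemma}
\begin{proof}
Let $\mathcal N$ be the category of indecomposable projective $N(3d-2)$-modules. Its objects are $1,\dots,3d-2$. We have $\mathcal N(i,j)=ke_{ij}$ for $0\leq j-i\leq2$, and $\mathcal N(i,j)=0$ otherwise. The repetitive category $\widehat{\mathcal N}$ has objects $(i,t)$ with $t\in\mathbb Z$, and its only non-zero morphism spaces are among
\[\Hom((i,t),(j,t))=\mathcal N(i,j),\qquad\Hom((i,t),(j,t+1))=D\mathcal N(j,i).\]
The automorphism $g(i,t)=(i,t+1)$ satisfies $\Hom(x,gy)\cong D\Hom(y,x)$, naturally in $x$ and $y$.

Call $i+3t$ the level of $(i,t)$. A non-zero morphism raises the level by $0$, $1$, $2$ or $3$. Let $\mathcal B$ be the full subcategory on the levels $0,1,2$. The subcategories $g^t\mathcal B$ partition the objects, and a non-zero morphism starting in $\mathcal B$ ends in $\mathcal B$ or in $g\mathcal B$. Together with the natural isomorphism above, this gives $\widehat{\mathcal B}\cong\widehat{\mathcal N}$. For an algebra of finite global dimension, the derived category is the stable module category of the repetitive category \cite[II.4.9]{Hap88}. Hence $\mathcal B$ and $\mathcal N$ are derived equivalent.

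It remains to identify $\mathcal B$. It has one object for each value of the first coordinate $i$. Call this object $m_j$, $v_j$ or $u_j$ according as $i=3j-2$, $3j-1$ or $3j$. The morphisms which raise the level by one are spanned by
\[\alpha=e_{i,i+1}\colon i\to i+1,\qquad\beta=e_{i-2,i}^*\colon i\to i-2.\]
These are the arrows of $\mathsf L_d$. The morphisms which raise the level by two are spanned by $\alpha^2=e_{i,i+2}$ and $\alpha\beta=\beta\alpha=e_{i-1,i}^*$, while $\beta^2=0$. These are the relations of $\mathsf L_d$. The last assertion follows from Proposition \ref{known}.
\end{proof}

\paragraph{(IV) A datum with eight vertices.} The datum $\mathsf S$ has the arrows $u_i\to m_0\to v_j$ for $0\leq i,j\leq2$, and $u_0\to m_1\to v_0$. Put $p_{ij}=[u_im_0v_j]$ and $p=[u_0m_1v_0]$, and let
\[I=\operatorname{span}\{p_{00}-p,\ p_{01},\ p_{02},\ p_{11},\ p_{22}\}.\quad\text{Then}\quad I^\perp=\operatorname{span}\{p_{00}+p,\ p_{20},\ p_{10},\ p_{21},\ p_{12}\}.\]
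Let $\psi$ fix $m_0$ and $m_1$, send $u_i$ to $v_i$, and send $v_0,v_1,v_2$ to $u_0,u_2,u_1$. After changing the sign of $u_0\to m_1$, it maps the first basis to the second. So $\mathsf S$ is self-dual.

\begin{Lemma}\label{333}
The algebra $B(\mathsf S)$ has tubular type $(3,3,3)$.
\end{Lemma}
\begin{proof}
Replace only $P_{u_1}$ and $P_{u_2}$ by $C_{u_1}$ and $C_{u_2}$. The result is a tilting module $X'$, by the argument in Step 1 of the proof of Theorem \ref{construction}. By \eqref{eq:hom}, its seven summands other than $P_{u_0}$ form the path category of the following quiver of type $\widetilde{\tE}_6$.
\[
\begin{tikzcd}[row sep=small,column sep=small]
P_{v_1}&C_{u_1}\ar[l]&P_{m_0}\ar[l]\ar[r]\ar[d]&C_{u_2}\ar[r]&P_{v_2}\\
&&P_{v_0}&P_{m_1}\ar[l]&
\end{tikzcd}
\]
None of them has a non-zero map to $P_{u_0}$. So $\End_B(X')$ is the one-point extension of this path algebra by the representation $W=\Hom_B(P_{u_0},-)$.

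List the vertices in the order $(m_0;\,u_1,v_1;\,u_2,v_2;\,v_0,m_1)$. Then $\dv W=(1;1,0;1,0;1,1)$, and all arrows between the non-zero spaces act non-trivially. Hence $W$ is indecomposable. Its minimal projective presentation has the projectives at $m_0,m_1$ in degree zero, and those at $v_0,v_1,v_2$ in degree one. This gives $\dv\tau W=(2;1,1;1,1;1,0)$, so
\[\dv W+\dv\tau W=(3;2,1;2,1;2,1)=\delta,\]
the minimal positive null root. Thus $W$ has defect zero, and its dimension vector has period two under the Coxeter transformation. So $W$ lies in the tube of rank two. It is simple regular because $\dv W<\delta$. Now apply Proposition \ref{known}(c).
\end{proof}

\subsubsection{Tubular types}

\begin{Prop}\label{tubular}
Let $k$ be algebraically closed. For each of the data (I), $\mathsf S$, $\mathsf G_3$, $\mathsf L_4$ and $\mathsf G_5$, the algebra $A(Q,I)$ is the endomorphism algebra of a tilting sheaf. For the first four it is Ringel self-dual, of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ respectively.
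\end{Prop}
\begin{proof}
The second assertion follows from Theorem \ref{construction} and Subsection \ref{sss:data}. For the first we use Lemma \ref{heart}, whose condition (a) is clear in each case.

The full subquiver on $M\cup V$ has type $\widetilde{\tD}_4$ for (I), and type $\widetilde{\tD}_6$ for $\mathsf G_3$ and $\mathsf G_5$. For $\mathsf S$, all $P_x$ with $x\in M\cup V$ occur in the quiver of type $\widetilde{\tE}_6$ above. So condition (b) holds in these cases.

For $\mathsf L_4$, write $z_x=\langle P_x,z\rangle$ and take
\[(z_{u_j})=(3,2,-1),\qquad(z_{m_j})=(2,5,4,1),\qquad(z_{v_j})=(1,4,3).\]
This vector is positive on $M\cup V$, and
\[\langle z,z\rangle=\sum_xz_x^2-\sum_{x\to y}z_xz_y+\sum_{u,v}\dim I(u,v)\,z_uz_v=86-92+6=0.\qedhere\]
\end{proof}

\subsubsection{Type $\tE$}

\begin{Prop}\label{typeE}
Over any field, a hereditary algebra $H$ of type $\Gamma\in\{\tE_7,\tE_8\}$ is derived equivalent to a Ringel self-dual tilted algebra.
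\end{Prop}
\begin{proof}
Put $A=A(\mathsf L_3)$ if $\Gamma=\tE_7$, and $A=A(\mathsf G_4)$ if $\Gamma=\tE_8$. By Theorem \ref{construction}, $A$ is Ringel self-dual over every field.

Assume first that $k$ is algebraically closed. We have seen that $A$ has type $\Gamma$. The datum $\mathsf L_3$ arises from $\mathsf L_4$ by deleting $u_3$, $m_4$ and $v_3$. The datum $\mathsf G_4$ arises from $\mathsf G_5$ by deleting $(1,5)$ and $(2,5)$. In neither case is there an arrow from a remaining vertex of $U$ to a deleted vertex. So the morphisms between the remaining $P_x$, and the presentations \eqref{eq:C} of the remaining $C_u$, are unchanged. Hence $A\cong eA'e$ for an idempotent $e$ of $A'=A(\mathsf L_4)$ or $A'=A(\mathsf G_5)$.

The algebra $A'$ is quasi-tilted by Proposition \ref{tubular}, and this property passes to $eA'e$ \cite[II.1.15]{HRS}. An algebra of Dynkin type is representation-finite, and a representation-finite quasi-tilted algebra is tilted \cite[II.3.6]{HRS}. So $A$ is tilted.

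Now let $k$ be arbitrary. The construction commutes with extension of scalars. So $\bar k\otimes A$ has a basic tilting module $\bar Z$ with $\End(\bar Z)^{op}\cong\bar kQ'$ for a quiver $Q'$ of type $\Gamma$. By \cite{CB}, any two complete exceptional sequences in $\Db(\bar kQ')$ are related by mutations and shifts. The summands of $\bar Z$ therefore arise in this way from the indecomposable projective modules over $\bar k\otimes A$.

Mutations and shifts also commute with extension of scalars. Hence $\bar Z\cong\bar k\otimes Z$ for a tilting $A$-module $Z$ whose indecomposable summands have endomorphism ring $k$. The algebra $\End_A(Z)^{op}$ has quiver $Q'$ and the same dimension as $kQ'$, so it is $kQ'$.

Finally, $H$ is derived equivalent to $K\otimes kQ'$ for a division algebra $K$. The module $K\otimes Z$ is tilting over $K\otimes A$, with endomorphism algebra $K\otimes kQ'$. So $K\otimes A$ is tilted and derived equivalent to $H$. Since the simple $A$-modules are one-dimensional, $K\otimes A$ is quasi-hereditary. Its standard modules are the $K\otimes\St(\lambda)$, its characteristic tilting module is $K\otimes T$, and its Ringel dual is $K\otimes R(A)$. Tensoring an isomorphism $A\cong R(A)$ of quasi-hereditary algebras with $K$ shows that it is Ringel self-dual.
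\end{proof}

\begin{Example}
By \eqref{eq:hom}, the indecomposable projective modules over $A(\mathsf L_3)$ form the category given by the quiver
\[
\begin{tikzcd}[row sep=small,column sep=small]
m_1\ar[dr]&&m_2\ar[dl]\ar[dr]&&m_3\ar[dl]\\
&u_1\ar[dr]&&u_2\ar[dl]\ar[dr]&\\
&&v_1&&v_2
\end{tikzcd}
\]
in which the square commutes and the path $m_3\to u_2\to v_1$ is zero. This is a tilted algebra of type $\tE_7$ and dimension $18$. It is Ringel self-dual for the order $\{u_1,u_2\}<\{m_1,m_2,m_3\}<\{v_1,v_2\}$. The preceding member $A(\mathsf L_2)$ of the series is the hereditary algebra of type $\tD_4$ found in \cite{Cruz}.
\end{Example}

We can now complete the classification.

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) The condition is necessary by Theorem \ref{thmA}, and sufficient by Propositions \ref{classical} and \ref{typeE}.

Suppose that a hereditary algebra $A$ of type $\tE_7$ or $\tE_8$ were Ringel self-dual. Then $T\cong\tau^{-4}A$ or $T\cong\tau^{-7}A$, respectively, by Theorem \ref{thmA}. Cruz \cite[\S4.1.3]{Cruz} shows that these modules have no simple summand, for any orientation. This is a statement about dimension vectors, so it holds for every $K\otimes kQ$. But $T$ has a simple summand by (Q1), a contradiction.

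(2) The derived category of $\coh\XX$ contains $\tau$-periodic indecomposable objects, so it is not of Dynkin type. If $\XX$ is not tubular, it also contains non-periodic ones, so it is not of tubular type. The condition is therefore necessary by Proposition \ref{dichotomy}. It is sufficient by Proposition \ref{tubular}, since a weighted projective line with three weighted points is determined by its weights.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
A derived equivalence matches the blocks of two algebras. Let $A=A_1\times\dots\times A_s$ be Ringel self-dual with connected factors. There is a permutation $\pi$ such that $A_i\cong R(A_{\pi i})$ as quasi-hereditary algebras. Blocks in the same cycle of $\pi$ are derived equivalent. If the cycle of $i$ has odd length, then $A_i\cong R(A_i)$ as quasi-hereditary algebras, because Ringel duality is an involution. By Theorem \ref{thmB}, the blocks whose type is not listed lie in cycles of even length. This proves necessity.

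Conversely, each listed class contains a Ringel self-dual algebra by Theorem \ref{thmB}. Every other class contains a hereditary or canonical algebra $C$. Its quiver has no oriented cycles, so $C$ has a quasi-hereditary structure. The algebra $C\times R(C)$ is Ringel self-dual and accounts for two blocks of that class.
\end{proof}

\subsection{Open questions}

Theorem \ref{thmB} determines the derived equivalence classes, and Theorem \ref{thmA} tests an individual algebra. The following problems are not settled here.
\begin{itemize}
\item How many Ringel self-dual algebras does each of the listed classes contain?
\item Which tubular exceptional curves over a field that is not algebraically closed are derived equivalent to a Ringel self-dual algebra? By Proposition \ref{conic}, not all of them are.
\end{itemize}

\end{document}
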